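# Exact Risk Projection for Time-to-event Outcome From Summary Statistics Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** A risk prediction model usually has to be recalibrated before it is used in a new population, and often only summary statistics of that population are available. Existing recalibration methods borrow the hazard ratios from a source cohort and rely on a model for the shift in the covariate distribution. In this article we show that both assumptions, and the source cohort itself, can be dropped. For every covariate distribution with finite second moments, the hazard ratios and the baseline hazard of a Cox model are uniquely determined by three summaries: the overall survival curve, the covariate means among those event-free at each age, and the covariance matrix of the covariates. Any follow-up window suffices. For categorical risk factors, the summaries are the one-factor-at-a-time survival curves and the two-way frequency tables. We propose an estimator computed from a life table by a globally convergent iteration. We prove that it is root-$n$ consistent and asymptotically normal when follow-up extends into the tail of the survival distribution. When follow-up stops at a fixed age, the root-$n$ rate is still attainable for categorical covariates, whereas for general covariates the worst-case stability is logarithmic.

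## 1 INTRODUCTION

Risk prediction models guide screening and treatment, and they are routinely applied outside the cohorts in which they were built. Disease incidence and patient composition vary across populations, so the projected risks are often miscalibrated. Let $T$ be the time to the event and $Z$ a $p\times1$ vector of risk factors. Under the Cox (1972) model,

$$\Pr(T>t\mid Z)=\exp\{-\Lambda_0(t)\exp(\beta_0^TZ)\}.\tag{1}$$

Accurate projection requires that both $\beta_0$ and $\Lambda_0$ describe the target population. Refitting the model would achieve this, but registries and health systems can often release only aggregate tables.

A line of work beginning with Gail et al. (1989) takes $\beta_0$ from a source study and chooses $\Lambda_0$ to reproduce the target incidence. This needs the target covariate distribution, which is borrowed wholly or partly from the source (Chen et al., 2006; Liu et al., 2014). Zheng, Zheng and Hsu (2022) reweighted the source cohort by empirical likelihood to match target moments. Their Theorem 3 shows that the resulting estimator converges to the baseline hazard of an artificial population. That population coincides with the target when the covariate density ratio has a particular linear form.

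Later methods also keep a link between the two populations. Sheng, Sun and Huang (2026) model the covariate shift, and Fuller et al. (2026) project a source model onto the published constraints. Transfer learning can let the hazard ratios differ, but it uses individual-level target data (Li, Shen and Ning, 2023). This leaves a basic question. Is there a fixed list of low-order summaries from which the target model can be recovered with no such link?

For linear regression, first and second moments suffice, and genetic studies make heavy use of this fact (Yang et al., 2012). The partial likelihood instead involves risk-set averages of $\exp(\beta^TZ)$, which depend on the whole covariate distribution. Distributed Cox algorithms therefore ask the data holder to evaluate quantities at working values of $\beta$ (Lu et al., 2015; Duan et al., 2020; Hu, Shi and Song, 2024). Subgroup survival probabilities and reduced-model coefficients have been used together with an individual-level sample (Huang, Qin and Tsai, 2016; Kundu, Tang and Chatterjee, 2019).

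In the statistics it uses, the method closest to ours is sliced inverse regression (Li, 1991; Li, Wang and Chen, 1999). It recovers the direction of $\beta_0$ from $\mathrm E(Z\mid T)$ and $\mathrm{cov}(Z)$ under a linearity condition on the covariates. Li and Dong (2009) relax that condition by fitting further regressions to individual-level data, and Tan (2016) works under pairwise elliptical distributions.

In this article we answer the question affirmatively. The survival curve, the age-specific covariate means and the covariance matrix determine the entire Cox model, whatever the covariate distribution. These summaries do not depend on any working model. They go beyond those used by Zheng, Zheng and Hsu (2022) mainly in that the means are reported by age. The key step is an inequality showing that the log cumulative baseline hazard is a nonexpansive function of the mean risk score among cases. To our knowledge, neither this inequality nor the identification result has appeared before.

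Section 2 develops the estimating equations and the algorithm. Section 3 gives the identification and large sample results, and Section 4 treats follow-up that ends at a fixed age. Section 5 discusses the scope of the results. Conditions and proofs are in the appendices.

## 2 METHODS

### 2.1 Notation and Models

All quantities refer to the target population, in which (1) holds. Write $R=\exp(\beta_0^TZ)$ and $\mu=\mathrm E(Z)$. The three summaries are

$$S(t)=\Pr(T>t),\qquad m(t)=\mathrm E(Z\mid T>t),\qquad \Sigma=\mathrm{cov}(Z).$$

When censoring is independent of $(T,Z)$, $m(t)$ is the covariate mean in the risk set at time $t$. A competing event that is independent of $(T,Z)$ is treated as censoring.

It is convenient to measure time by $V=-\log S(T)$, which is standard exponential. Define

$$L(u)=\mathrm E(e^{-uR}),\qquad A_0(v)=L^{-1}(e^{-v}),\qquad H_0=\log A_0,\qquad a_0=\log A_0'.$$

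Then $\Lambda_0(t)=A_0\{-\log S(t)\}$, and $e^{a_0}$ is the ratio of the baseline hazard to the overall hazard. As is well known (Doksum, 1987), model (1) can be written as

$$H_0(V)=-\beta_0^TZ+\epsilon,\tag{2}$$

where $\epsilon$ is independent of $Z$ and $e^\epsilon$ is standard exponential.

Let $B(v)=\mathrm E\{ZI(V>v)\}$, so that $B\{-\log S(t)\}=S(t)m(t)$. The covariate mean among cases is $b(v)=\mathrm E(Z\mid V=v)=-e^vB'(v)$, and we put $g_0=-\beta_0^Tb$. Means and covariances of functions of $v$ are taken under the standard exponential distribution. Likewise $\langle f,g\rangle=\int_0^\infty fg\,e^{-v}dv$, with norm $\|\cdot\|$.

Let $\Gamma=\mathrm{cov}(b)$, and let $\rho$ be the largest eigenvalue of $\Sigma^{-1}\Gamma$. Because $\epsilon$ has a positive density, the law of $Z$ given $V$ is equivalent to its marginal law. Hence $\Sigma-\Gamma=\mathrm E\{\mathrm{cov}(Z\mid V)\}$ is positive definite, and $\rho<1$.

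### 2.2 Proposed Estimation Methods

We use two identities that are linear in the covariates apart from $\Sigma$. Taking the covariance of (2) with $Z$ gives the first:

$$\Sigma\beta_0=-\mathrm{cov}(b,H_0).\tag{3}$$

The second comes from lack of memory. Given $Z$ and $V>v$, the variable $R\{A_0(V)-A_0(v)\}$ is standard exponential. So is $V-v$ given $V>v$. Their logarithms therefore have the same mean. For a function $a$, put $A(y)=\int_0^ye^{a}$ and

$$\mathcal M_v(a)=\int_v^\infty e^{-y}\log\frac{A(y)-A(v)}{y-v}\,dy,\qquad \mathcal T_v(g)=\int_v^\infty e^{-y}g(y)\,dy.$$

Equating the two means gives

$$\mathcal M_v(a_0)=\mathcal T_v(g_0)\quad\text{for all }v\ge0.\tag{4}$$

Suppose that a cohort of size $n$ is summarized by a life table with cut points $0=t_0<\dots<t_{K-1}<t_K=\infty$. The table reports:

- the Nelson–Aalen estimates $v_k=-\log\hat S(t_k)$ for $k<K$, with $v_K=\infty$;
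- the mean $\hat b_k$ of $Z$ among the observed cases in $(t_{k-1},t_k]$, for $k<K$;
- the mean $\hat b_K$ of $Z$ among those still at risk at $t_{K-1}$;
- the sample covariance matrix $\hat\Sigma$ of $Z$ at entry.

We call $I_k=(v_{k-1},v_k]$ the $k$th band, and let $\hat b$ be the step function equal to $\hat b_k$ on $I_k$. Starting from any $\beta$, we alternate two steps.

*Step 1.* Find the step function $a$ that satisfies

$$\mathcal M_{v_k}(a)=\mathcal T_{v_k}(-\beta^T\hat b),\qquad k=K-1,\dots,0.\tag{5}$$

Taken in this order, each equation is strictly monotone in one new unknown. Set $H[\beta](v)=\log\int_0^ve^a$.

*Step 2.* Replace $\beta$ by

$$F(\beta)=-\hat\Sigma^{-1}\mathrm{cov}(\hat b,H[\beta]).\tag{6}$$

Let $\hat\beta$ be the fixed point of $F$, with corresponding $\hat a$, $\hat H$ and $\hat A=e^{\hat H}$. At any $t$ where $\hat S(t)$ is reported, we estimate the cumulative baseline hazard by $\hat\Lambda_0(t)=\hat A\{-\log\hat S(t)\}$. Risks are then projected from (1).

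## 3 IDENTIFICATION AND LARGE SAMPLE RESULTS

The regularity conditions are listed in Appendix A. Our main result needs only A1, which asks for a continuous baseline and a finite, nonsingular covariance matrix.

**Theorem 1.** *Fix any $\tau>0$. Among all Cox models satisfying A1, the summaries $\{S(t),m(t):t\le\tau\}$ and $\Sigma$ uniquely determine $\beta_0$, the function $\Lambda_0$ on $[0,\tau]$, and the distribution of the risk score $\beta_0^TZ$. If $\beta_0$ is known, then $S$ and the scalar curve $\beta_0^Tm$ on $[0,\tau]$ determine the last two.*

The identification is global. It places no restriction on the size of the effects, or on the support or dependence of the covariates. The proof also identifies the coefficients and baseline function of the proportional odds and probit transformation models.

For a binary risk factor, $S(t)m_j(t)=\Pr(Z_j=1)\Pr(T>t\mid Z_j=1)$. Thus, with categorical risk factors, *the multivariable Cox model is determined by the univariable survival curves and the two-way frequency tables*. Higher-order dependence among the factors need not be reported.

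Neither $m$ nor $\Sigma$ can be omitted. Without $m$, any $\beta$ can be reconciled with $S$ and $\Sigma$ by adjusting $\Lambda_0$. To see that $\Sigma$ is needed, let $R$ be gamma with shape $k$, scaled so that $\mathrm E\log R=0$, and take $Z=k\log R$. Then $\beta_0=1/k$, while $\mathrm E(Z\mid V>v)=-v$ for every $k$.

Next we consider the algorithm. Let $\hat\rho$ be the largest eigenvalue of $\hat\Sigma^{-1}\mathrm{cov}(\hat b)$. The following result is deterministic and applies to any table with $0=v_0<\dots<v_{K-1}<\infty$.

**Theorem 2.** *(a) If $\hat\Sigma$ is positive definite and $\hat\rho<1$, then $F$ is a contraction with factor $\hat\rho$ in the norm $(x^T\hat\Sigma x)^{1/2}$. Hence $\hat\beta$ exists and is unique, and the iteration converges geometrically from every starting value.*

*(b) Assume A1–A2. Suppose that the finite bands have widths in $[h/C_0,C_0h]$ for some $h\le1/2$. Suppose also that $|\hat b|\le C_0$, that the eigenvalues of $\hat\Sigma$ lie in $[1/C_0,C_0]$, and that $\hat\rho\le1-1/C_0$. Then*

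$$|\hat\beta-\beta_0|+\|\hat H-H_0\|\le C\eta,\qquad \eta=h\log(1/h)+\|\hat b-b\|+|\hat\Sigma-\Sigma|,$$

*where $C$ depends only on $C_0$ and the model.*

Part (b) also bounds the effect of errors in the table. For example, if late rows are imputed from a source cohort, a wrong imputation enters only through $\|\hat b-b\|$.

The bound in (b) is slower than $n^{-1/2}$, because each row of the table is noisy. This noise averages out in the estimator.

**Theorem 3.** *Under A1–A4, the estimator exists with probability tending to one. For each fixed $t>0$ at which $\hat S(t)$ is reported, $\sqrt n\{\hat\beta-\beta_0,\ \hat\Lambda_0(t)-\Lambda_0(t)\}$ converges to a zero mean normal distribution. The influence functions are given in Appendix D.*

The limit is centered at the true target parameters. The table has only about $n^{\kappa}\log n$ rows, with $\kappa$ slightly above $1/4$. For inference, the data holder can split the cohort at random into a fixed number of equal groups and release one table per group. The usual $t$ interval based on the group estimates is then asymptotically exact whenever the limiting variance is positive.

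## 4 RISK PROJECTION UNDER LIMITED FOLLOW-UP

Condition A3 requires some subjects to be followed into the tail of the survival distribution. Suppose instead that follow-up stops at a fixed $\tau$. Theorem 1 still applies, and the remaining issue is stability. For two models, define

$$d_\tau(P_1,P_2)=\sup_{t\le\tau}\{|S_1-S_2|+|S_1m_1-S_2m_2|\}(t)+|\Sigma_1-\Sigma_2|.$$

Let $\mathcal P$ be the class of models satisfying A1 with $\mathrm Ee^{|Z|/C_0}\le C_0$, $|\beta|\le C_0$, $\Sigma\succeq I/C_0$ and $1/C_0\le S(\tau)\le1-1/C_0$.

**Theorem 4.** *(a) Let the true model $P$ satisfy A1, and let $Z$ take values in a known finite set $\mathcal Z$, each with positive probability. Suppose $|\beta_0|\le C_0$. There is a constant $C$ such that every Cox model $\tilde P$ on $\mathcal Z$ with $|\tilde\beta|\le C_0$ and $d_\tau(P,\tilde P)$ sufficiently small satisfies*

$$|\tilde\beta-\beta_0|+\sup_{t\le\tau}|\tilde\Lambda_0(t)-\Lambda_0(t)|\le C\,d_\tau(P,\tilde P).$$

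*(b) Let $p\ge2$ and let $C_0$ be sufficiently large. There are $c,C>0$ such that, for all small $\eta$,*

$$\frac{c}{\log(1/\eta)}\le\sup\{|\beta_1-\beta_2|:P_1,P_2\in\mathcal P,\ d_\tau(P_1,P_2)\le\eta\}\le\frac{C}{\{\log(1/\eta)\}^{c}}.$$

Suppose censoring is independent of $(T,Z)$ and leaves a positive fraction at risk at $\tau$. Then the estimated survival curve, the risk-set means and $\hat\Sigma$ are within $O_p(n^{-1/2})$ of the truth in the distance $d_\tau$. Choose a model in the relevant class that minimizes the distance to these statistics, to within $1/n$.

By (a), this estimator of $(\beta_0,\Lambda_0)$ is root-$n$ consistent for categorical covariates, however short the follow-up. The colorectal cancer model studied by Zheng, Zheng and Hsu (2022) has covariates of this type. By (b), the estimator of $\beta_0$ is consistent over $\mathcal P$ at a logarithmic rate, and no stability bound of polynomial order holds on that class.

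## 5 DISCUSSION

We have shown that first and second order summaries determine the Cox model. A population can therefore publish one model-free table from which its own hazard ratios and baseline hazard can be recovered. When the competing hazard does not depend on the covariates, absolute risk is a function of $\beta_0$, $\Lambda_0$ and the marginal competing hazard, so it is determined as well.

The results have several limits. The Cox model must hold in the target population, with covariates fixed at entry. Censoring and competing events that depend on the covariates are not covered. Some efficiency is lost: at $\beta_0=0$ without censoring, the limiting variance in Theorem 3 is $(\pi^2/6)\Sigma^{-1}$, against $\Sigma^{-1}$ for the partial likelihood.

For rare diseases, the constant in Theorem 4(a) may be very large, and borrowing from a source cohort may remain preferable. Theorem 4(b) concerns deterministic errors in the summaries, and it does not determine the exact power of the logarithm. We have not studied finite sample performance numerically.

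## Appendix A: Regularity Conditions

**A1.** Model (1) holds with $\Lambda_0$ continuous and strictly increasing from $0$ to $\infty$. Also $\mathrm E|Z|^2<\infty$ and $\Sigma$ is positive definite. If (1) is postulated only on $[0,\tau]$, we extend $\Lambda_0$ arbitrarily, which changes none of the summaries on $[0,\tau]$.

**A2.** $Z$ is bounded.

**A3.** The $n$ subjects are independent and identically distributed, and the censoring time $T_c$ is independent of $(T,Z)$. With $G(v)=\Pr\{-\log S(T_c)\ge v\}$, the function $\log G$ is Lipschitz, and $G(v)\ge ce^{-\theta v}$ for some $0\le\theta<1/2$.

**A4.** The cut points are deterministic. Put $s_k=-\log S(t_k)$ and $h=n^{-\kappa}$, where $1/4<\kappa<1/(3+2\theta)$. Then $s_k-s_{k-1}\asymp h$ uniformly in $k<K$, and $S(t_{K-1})\asymp h^2$.

Below, $c$ and $C$ are positive constants that may change from line to line. Let $\Phi(u)=\mathrm E(Ze^{-uR})$, so that

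$$B=\Phi\circ A_0,\qquad b=(\Phi'/L')\circ A_0,\qquad A_0'(v)=1/\mathrm E(R\mid V>v).$$

Under A2, it follows that $a_0$, $b$ and their derivatives of each fixed order are bounded on $[0,\infty)$.

## Appendix B: Proof of Theorem 1

Consider two models satisfying A1, indexed by $j=1,2$. Put $g_j=-\beta_j^Tb_j$ and $D=H_1-H_2$.

**Lemma 1.** *We have $\mathrm ED=\mathrm E(g_1-g_2)$ and $\|D\|^2\le\langle D,g_1-g_2\rangle$. In particular, $\|D\|\le\|g_1-g_2\|$.*

*Proof.* The error $\epsilon$ is self-decomposable (Shanbhag and Sreehari, 1977). That is, for each $0<r<1$ it has the law of $r\epsilon+\zeta$ for some $\zeta$ independent of $\epsilon$. Indeed, let $U$ be positive stable with Laplace transform $e^{-u^r}$. Then $(e^\epsilon/U)^r$ is standard exponential, so we may take $\zeta=-r\log U$.

Construct both models on one probability space with the same $V$. Write $Y_j=H_j(V)=-\beta_j^TZ_j+\epsilon_j$, and take $\zeta$ independent of all these variables. Then

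$$\tilde Y_j=Y_j-(1-r)\epsilon_j+\zeta$$

has the same law as $Y_j$. Both $Y_1$ and $Y_2$ are increasing functions of $V$. By the Hoeffding–Fréchet inequality, they have the smallest mean squared difference among all pairs with these marginal laws. Therefore

$$\mathrm E(Y_1-Y_2)^2\le\mathrm E(\tilde Y_1-\tilde Y_2)^2=\mathrm E\{Y_1-Y_2-(1-r)(\epsilon_1-\epsilon_2)\}^2.$$

Expand the square, divide by $1-r$, and let $r\uparrow1$. This gives $\mathrm E\{(Y_1-Y_2)(\epsilon_1-\epsilon_2)\}\le0$. Since $\mathrm E(\epsilon_j\mid V)=H_j(V)-g_j(V)$ and $\mathrm E\epsilon_1=\mathrm E\epsilon_2$, the lemma follows. ∎

Put $x=\beta_1-\beta_2$ and $\Delta b=b_1-b_2$, so that $g_1-g_2=-x^Tb_1-\beta_2^T\Delta b$. Let $Q=-\mathrm{cov}(x^Tb_1,D)$. Equation (3), Lemma 1 and the Cauchy–Schwarz inequality give, respectively,

$$Q=x^T\Sigma_1x+x^T\{(\Sigma_1-\Sigma_2)\beta_2+\mathrm{cov}(\Delta b,H_2)\},$$

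$$\mathrm{var}(D)\le Q-\beta_2^T\mathrm{cov}(\Delta b,D),\qquad 2Q\le\rho_1x^T\Sigma_1x+\mathrm{var}(D).$$

Eliminating $Q$ and $\mathrm{var}(D)$ yields

$$(1-\rho_1)x^T\Sigma_1x\le-x^T\{(\Sigma_1-\Sigma_2)\beta_2+\mathrm{cov}(\Delta b,H_2)\}-\beta_2^T\mathrm{cov}(\Delta b,D).\tag{B.1}$$

Lemma 1 also gives $\|D\|\le C(|x|+\|\Delta b\|)$. Substituting this in (B.1), we obtain

$$|\beta_1-\beta_2|+\|H_1-H_2\|\le C(\|b_1-b_2\|+|\Sigma_1-\Sigma_2|),\tag{B.2}$$

where $C$ depends only on the first model and on upper bounds for $|\beta_2|$ and $\|H_2\|$.

The functions $L$ and $\Phi$ are analytic on $\mathrm{Re}\,u>0$, and $L'<0$ on $(0,\infty)$. Thus $B$ is real analytic on $(0,\infty)$. If the two models have the same summaries on $[0,\tau]$, then $B_1=B_2$ on an interval, and hence everywhere. It follows that $b_1=b_2$, and (B.2) gives $\beta_1=\beta_2$ and $H_1=H_2$.

The function $H_0$ determines $\Lambda_0(t)=A_0\{-\log S(t)\}$ on $[0,\tau]$. It also determines $L$, and hence the law of $R$. If $\beta_0$ is known, analyticity of $\beta_0^TB$ gives $g_1=g_2$, and Lemma 1 applies directly. ∎

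The same proof identifies $\beta_0$ and $H_0$ in (2) when $\epsilon$ is standard normal or logistic. Both laws are self-decomposable, the logistic being the difference of two independent copies of our $\epsilon$. Both have positive densities. Their survival functions are bounded and analytic in a strip about the real axis, so $B$ is again real analytic.

## Appendix C: Proof of Theorem 2

Fix the bands and write $\pi_k=\int_{I_k}e^{-v}dv$. A step function means a function that is constant on each band. For such a function $a$, let $H_a=\log\int_0^\cdot e^a$. Let $\mathcal Ga$ be the step function defined by $\mathcal T_{v_k}(\mathcal Ga)=\mathcal M_{v_k}(a)$ for $0\le k<K$. Then (5) reads $\mathcal Ga=-\beta^T\hat b$.

**Lemma 2.** *The map $\mathcal G$ is a bijection, and $\max|a|\le\max|\mathcal Ga|$. If $\gamma=\mathcal Ga-\mathcal Ga'$, then*

$$\mathrm E(H_a-H_{a'})=\mathrm E\gamma,\qquad\|H_a-H_{a'}\|\le\|\gamma\|.\tag{C.1}$$

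*If $|a|,|a'|\le C_1$, then also*

$$\int_0^\infty(a-a')^2\frac{e^{-y}}{1+y}\,dy\le e^{2C_1}\|\gamma\|^2.\tag{C.2}$$

*Proof.* The quantity $\mathcal M_{v_{k-1}}(a)$ depends only on $a_k,\dots,a_K$. As a function of $a_k$ it increases continuously and strictly from $-\infty$ to $\infty$. So $\mathcal G$ is a bijection.

For a step function $\alpha$, define the average

$$\bar\alpha(v,y)=\int_v^y\alpha e^a\Big/\int_v^ye^a.$$

In the direction $\alpha$, the derivative of $\mathcal M_v$ at $a$ is $\int_v^\infty e^{-y}\bar\alpha(v,y)dy$. The derivative of $H_a(y)$ is $P_a\alpha(y)=\bar\alpha(0,y)$. Taking differences at consecutive nodes shows that the Jacobian $D_a$ of $\mathcal G$ satisfies

$$\pi_k(D_a\alpha)_k=\pi_k\alpha_k+\int_{v_k}^\infty e^{-y}\frac{A(v_k)-A(v_{k-1})}{A(y)-A(v_{k-1})}\{\alpha_k-\bar\alpha(v_k,y)\}dy,$$

with no integral term when $k=K$. Thus

$$(D_a\alpha)_k=\alpha_k+\sum_{j>k}c_{kj}(\alpha_k-\alpha_j),\qquad c_{kj}\ge0.$$

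Back substitution shows that any matrix of this form has an inverse with nonnegative entries and unit row sums. The operator $P_a$ is also an averaging operator. The equation at $v_0=0$ gives $\mathrm E(P_a\alpha)=\mathrm E(D_a\alpha)$.

These properties persist for the averages $\bar D$ and $\bar P$ of $D_a$ and $P_a$ along the segment from $a'$ to $a$. With $\alpha=a-a'$, we have $\alpha=\bar D^{-1}\gamma$ and $H_a-H_{a'}=\bar P\alpha$. Taking $a'=0$, for which $\mathcal Ga'=0$, proves the bound on $\max|a|$. Two applications of Jensen's inequality give

$$\|H_a-H_{a'}\|^2\le\mathrm E\bar P(\alpha^2)\le\mathrm E\bar P\bar D^{-1}(\gamma^2)=\|\gamma\|^2.$$

Finally, let $E_1(y)=\int_y^\infty x^{-1}e^{-x}dx$. Then $\mathrm E\bar P(\alpha^2)\ge e^{-2C_1}\int\alpha^2E_1\,dy$ and $E_1(y)\ge e^{-y}/(1+y)$, which proves (C.2). ∎

The passage from order preservation and conservation of the mean to nonexpansiveness follows the idea of Crandall and Tartar (1980).

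*Proof of (a).* By (C.1), the standard deviation of $H[\beta]-H[\beta']$ is at most that of $(\beta-\beta')^T\hat b$. Hence, for every $x$,

$$|x^T\hat\Sigma\{F(\beta)-F(\beta')\}|\le\hat\rho\,(x^T\hat\Sigma x)^{1/2}\{(\beta-\beta')^T\hat\Sigma(\beta-\beta')\}^{1/2}.$$

The contraction mapping theorem completes the proof.

*Proof of (b).* Put $\ell=\log(1/h)$. Subdividing the last band does not change the solution of (5), because a constant $a$ solves the added equations. We therefore add bands of width $h$, if necessary, until $v_{K-1}\ge4\ell$.

Let $A^\circ$ be the linear interpolant of $A_0$ at the nodes, continued with slope $A_0'(v_{K-1})$ on the last band. Put $a^\circ=\log(A^\circ)'$, $H^\circ=\log A^\circ$ and $g^\circ=\mathcal Ga^\circ$. Since $A_0''$ is bounded and $A_0'$ is bounded away from zero, for $v_k<y\le v_{K-1}$ we have

$$\left|\log\frac{A^\circ(y)-A^\circ(v_k)}{A_0(y)-A_0(v_k)}\right|\le Ch\min\{1,h/(y-v_k)\}.$$

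The left side is bounded for $y>v_{K-1}$. Integrating and using (4) gives

$$|\mathcal T_{v_k}(g^\circ-g_0)|\le C(h^2\ell e^{-v_k}+e^{-v_{K-1}}),\qquad\mathrm E|H^\circ-H_0|\le Ch^2\ell.\tag{C.3}$$

We also have $\|H^\circ-H_0\|+\|a^\circ-a_0\|\le Ch$.

Take differences in (C.3). On a finite band, $g^\circ$ differs from the band average of $g_0$ by at most $C(h\ell+h^{-1}e^{v_k-v_{K-1}})$. On the last band both are bounded. Hence

$$\|g^\circ-g_0\|^2\le C(h^2\ell^2+h^{-2}e^{-v_{K-1}})\le Ch^2\ell^2.$$

By (C.1), $\|H[\beta_0]-H_0\|\le C\eta$. Comparing (3) with (6) then gives $|F(\beta_0)-\beta_0|\le C\eta$, and part (a) gives $|\hat\beta-\beta_0|\le C\eta$. With $\hat g=-\hat\beta^T\hat b$, it follows that $\|\hat g-g^\circ\|\le C\eta$. Lemma 2 now yields $\|\hat H-H_0\|\le C\eta$, as well as

$$|\hat a|\le C,\qquad\int_0^\infty(\hat a-a^\circ)^2\frac{e^{-y}}{1+y}dy\le C\eta^2.\tag{C.4}$$

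∎

## Appendix D: Proof of Theorem 3

Steps 1–3 are deterministic. They assume the hypotheses of Theorem 2(b), with $h\to0$ and $4\ell\le v_{K-1}\le5\ell$ after subdivision. Step 4 treats the sampling error. Put $v^*=-\log S(t)$.

**Step 1: Weights representing linear functionals.** For $y>v$, define

$$\nu^\circ(y,v)=\int_0^\infty\frac{e^{-x}\,dx}{A^\circ(y+x)-A^\circ(v)},$$

and define $\nu_0$ in the same way from $A_0$. These kernels decrease in $y$. They lie between $c/(1+y-v)$ and $C\{1+|\log(y-v)|\}$. By Fubini's theorem,

$$\mathcal T_{v_k}(D_{a^\circ}\alpha)=\int_{v_k}^\infty\alpha(y)e^{a^\circ(y)}\nu^\circ(y,v_k)e^{-y}dy.$$

Given a function $\psi$, let $\psi_j$ and $\nu_{jk}$ be the averages over $I_j$ of $\psi$ and of $\nu^\circ(\cdot,v_k)$. Solve the triangular system

$$\sum_{k<j}\omega_k\nu_{jk}=\psi_j,\qquad j=1,\dots,K,$$

and put $w_h(v)=\sum_{v_k<v}\omega_k$. Then every step function $\alpha$ satisfies

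$$\langle w_h,D_{a^\circ}\alpha\rangle=\sum_k\omega_k\mathcal T_{v_k}(D_{a^\circ}\alpha)=\langle\psi,\alpha e^{a^\circ}\rangle.\tag{D.1}$$

Suppose $\psi$ is nonnegative and nondecreasing. Since $\nu_{jk}$ decreases in $j$, induction gives $\omega_j\nu_{j+1,j}\ge\psi_{j+1}-\psi_j\ge0$. The lower bound on the kernel then gives $\sum_{k<j}\omega_k\le C(1+v_{j-1})\psi_j$.

We use two choices of $\psi$. The first is the vector

$$\psi(y)=\int_0^\infty\frac{b(y+x)-\mu}{A^\circ(y+x)}e^{-x}dx,\tag{D.2}$$

for which the right side of (D.1) is $\langle b-\mu,P_{a^\circ}\alpha\rangle$. This $\psi$ equals $\{b(0)-\mu\}\nu^\circ(y,0)$ plus a bounded Lipschitz function. The first part contributes only to $\omega_0$.

The second choice is $\psi^*(y)=e^yI(y\le v^*)$, for which the right side of (D.1) is $\int_0^{v^*}\alpha e^{a^\circ}$. We denote its weight function by $w_h^*$.

The Lipschitz part of $\psi$, and the function $\psi^*$, are differences of nonnegative nondecreasing functions bounded by $C(1+y)$. So in both cases

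$$\sum_{v_k\le v}|\omega_k|\le C(1+v)^2.\tag{D.3}$$

**Step 2: Convergence of the weights.** By (D.3) and Helly's theorem, every subsequence of the measures $dw_h$ has a vaguely convergent subsequence. Apply (D.1) with $\alpha e^{a^\circ}$ equal to the band averages of a continuous, compactly supported function. Since $\nu^\circ/\nu_0\to1$ uniformly on bounded sets and the singularity is integrable, any limit $dw$ satisfies

$$\int_{[0,y]}\nu_0(y,v)\,dw(v)=\psi(y)\quad\text{for almost every }y.\tag{D.4}$$

Here $A_0$ replaces $A^\circ$ in (D.2).

We show that (D.4) has at most one locally finite solution. The function $A_0'(v)/\{A_0(x)-A_0(v)\}-1/(x-v)$ is smooth up to $x=v$, with bounded derivatives. Therefore

$$A_0'(v)e^{v-y}\nu_0(y,v)=E_1(y-v)+r(y,v),$$

where $r$ is continuously differentiable. Let $dw$ solve the homogeneous equation, and put $U(y)=\int_{[0,y]}e^{-v}A_0'(v)^{-1}dw(v)$. Integration by parts in the term involving $r$ gives $|(E_1*dU)(y)|\le C\sup_{[0,y]}|U|$ on bounded intervals.

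We invert this convolution by the classical device of a Sonine pair. The function $E_1$ has Laplace transform $z^{-1}\log(1+z)$. The potential density $\chi$ of the gamma process is nonnegative and locally integrable, with transform $1/\log(1+z)$. Thus $\chi*E_1=1$, and

$$|U(y)|\le C\int_0^y\chi(y-x)\sup_{[0,x]}|U|\,dx.$$

Applying this on successive short intervals gives $U=0$.

It follows that $w_h\to w$ and $w_h^*\to w^*$ almost everywhere, where $w$ and $w^*$ solve (D.4) for the two choices of $\psi$.

Define $J=\Sigma-\langle w,b^T\rangle$. By (D.1), $\langle w_h,\gamma\rangle=\langle b-\mu,P_{a^\circ}D_{a^\circ}^{-1}\gamma\rangle$ for every step function $\gamma$. As in Lemma 2, the operator $P_{a^\circ}D_{a^\circ}^{-1}$ fixes constants and has norm at most one. Hence $\mathrm Ew=0$ and $\|x^Tw\|^2\le x^T\Gamma x$. Consequently $x^TJx\ge x^T(\Sigma-\Gamma)x$, and $J$ is invertible.

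**Step 3: Expansion.** Let $\alpha=e^{\hat a-a^\circ}-1$, and form $\bar\alpha$ with weight $e^{a^\circ}$. By (C.4), $\alpha$ is bounded and bounded away from $-1$. Splitting the integral at $5\ell$ gives $\|\alpha\|^2\le C\ell\eta^2$. We have the exact identity

$$\hat A(y)-\hat A(v)=\{A^\circ(y)-A^\circ(v)\}\{1+\bar\alpha(v,y)\}.$$

Moreover, $e^{-y/2}|\bar\alpha(v,y)|\le C(y-v)^{-1}\int_v^ye^{-x/2}|\alpha(x)|dx$. Hardy's inequality therefore gives $\int_v^\infty e^{-y}\bar\alpha(v,y)^2dy\le C\|\alpha\|^2$. Expanding $\log(1+\bar\alpha)$, we obtain, uniformly in $k$,

$$\mathcal T_{v_k}(\hat g-g^\circ)=\mathcal T_{v_k}(D_{a^\circ}\alpha)+O(\ell\eta^2),\qquad\mathrm E|\hat H-H^\circ-P_{a^\circ}\alpha|=O(\ell\eta^2).$$

Combine these with (C.3), (D.1) and (D.3), and with $A^\circ(v^*)-A_0(v^*)=O(h^2)$. The result is

$$\langle b-\mu,\hat H-H_0\rangle=\langle w_h,\hat g-g_0\rangle+O(\ell^3\eta^2),$$

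$$\hat A(v^*)-A_0(v^*)=\langle w_h^*,\hat g-g_0\rangle+O(\ell^3\eta^2).\tag{D.5}$$

Now $\hat g-g_0=-(\hat\beta-\beta_0)^Tb-\hat\beta^T(\hat b-b)$. Subtract (3) from the equation $\hat\Sigma\hat\beta=-\mathrm{cov}(\hat b,\hat H)$ and use the first expansion. This gives

$$\{J+o(1)\}(\hat\beta-\beta_0)=\langle W_h,\hat b-b\rangle-(\hat\Sigma-\Sigma)\beta_0+O(\ell^3\eta^2),\tag{D.6}$$

where $W_h=w_h\beta_0^T-(H_0-\mathrm EH_0)I$ is a $p\times p$ matrix function. Let $W$ be the same expression with $w$ in place of $w_h$.

In (D.6) we may replace $H_0$ by its band averages $\Pi H_0$. Indeed, $\mathrm E|H_0-\Pi H_0|=O(h\ell)$, so

$$\langle H_0-\Pi H_0,\hat b-b\rangle=-\langle H_0-\Pi H_0,b-\Pi b\rangle=O(h^2\ell).$$

**Step 4: Sampling error in the table.** In this step $K$ refers to the original table. We work on the $v$ scale, where the marginal event hazard is one and the probability of being at risk is $q(v)=e^{-v}G(v)$. Let $\delta_i$ be the event indicator and $M_i$ the marginal counting process martingale of subject $i$. Let $Y(v)$ be the number at risk and $N_k$ the number of cases in row $k$.

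By A3–A4, $nh\,q(s_{K-1})\ge cnh^{3+2\theta}$, which grows as a power of $n$. Chernoff bounds and a union bound give, uniformly in $k<K$,

$$Y(s_k)=nq(s_k)\{1+o_p(1)\},\qquad N_k=nq(s_k)(s_k-s_{k-1})\{1+o_p(1)\}.$$

Hence $v_k-v_{k-1}=(s_k-s_{k-1})\{1+o_p(1)\}$, uniformly.

The Nelson–Aalen error at $v$ is $\int_0^vY^{-1}\sum_idM_i$. Stop this martingale when $Y<nq/2$, which with probability tending to one does not occur before $s_{K-1}$. The stopped martingale has second moment at most $Ce^{(1+\theta)v}/n$. Doob's inequality gives $\max_{k<K}|v_k-s_k|=o_p(1)$. Therefore $n\pi_k/N_k=\{1+o_p(1)\}/G(s_k)$, uniformly.

Let $c_k$ and $\tilde c_k$ be the midpoints of $I_k$ and $(s_{k-1},s_k]$. Let $\bar b_k$ be the average of $b(V_i)$ over the cases in row $k$. For $v\in I_k$, write

$$\hat b_k-b(v)=(\hat b_k-\bar b_k)+\{\bar b_k-b(\tilde c_k)\}+\{b(\tilde c_k)-b(c_k)\}+\{b(c_k)-b(v)\}.\tag{D.7}$$

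Condition on all observed times and event indicators. The variables $Z_i-b(V_i)$ of the cases are then independent, bounded and centered. So the first term has squared norm

$$O_p\Big(\sum_k\pi_k/N_k\Big)=O_p(\ell h^{-1-2\theta}/n)=o_p(h^2).$$

By the martingale bound, the third term has squared norm $O_p(\ell h^{-2\theta}/n)$. The second and fourth terms are $O(h)$, and the last band has probability $O_p(h^2)$. Thus $\|\hat b-b\|=O_p(h)$ and $\hat\rho\to\rho$ in probability. The hypotheses of Steps 1–3 hold with probability tending to one, and

$$\eta=O_p(h\ell),\qquad\ell^3\eta^2=o_p(n^{-1/2}).$$

Let $f_h$ be any of the step weight functions in (D.5)–(D.6), with limit $f$. It depends on the data only through the nodes, and it is bounded by $C(1+v^2+|\log v|)$. We claim that

$$\sqrt n\langle f_h,\hat b-b\rangle=n^{-1/2}\sum_i\Xi_i(f)+o_p(1),\tag{D.8}$$

where

$$\Xi_i(f)=\frac{\delta_if(V_i)\{Z_i-b(V_i)\}}{G(V_i)}-\int_0^\infty\Big\{\int_x^\infty f(v)b'(v)e^{-v}dv\Big\}\frac{dM_i(x)}{q(x)}.$$

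This variable has mean zero, and it has finite variance because $\theta<1$. The last band contributes $O_p(h^2\ell^2)$ to $\langle f_h,\hat b-b\rangle$. We treat the four terms of (D.7) in turn.

*First term.* Its contribution to the left side of (D.8) has conditional variance at most $C\int|f_h|^2e^{-(1-\theta)v}dv$. The first part of $\Xi_i(f)$ obeys the same variance bound with $f$ in place of $f_h$. Since $f_h\to f$ in this weighted norm, it suffices to treat a continuous, compactly supported $f$ and its band averages $f_k$. For these, $n\pi_kf_k/N_k-f(V_i)/G(V_i)\to0$ uniformly over the cases $i$ in row $k$ and over $k$. This yields the first part of $\Xi_i(f)$.

*Second term.* Given $N_k$, the case times in row $k$ are independent with density proportional to $q$. Since $\log q$ is Lipschitz, their mean is $\tilde c_k+O(h^2)$. The term therefore has conditional mean absolute value at most $C(h^2+hN_k^{-1/2})$. Its weighted sum is $O_p\{h^2+(h/n)^{1/2}\}=o_p(n^{-1/2})$.

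*Third term.* Replace it by $-b'(\tilde c_k)(c_k-\tilde c_k)$, at a total cost of $O_p(\ell^3h^{-2\theta}/n)=o_p(n^{-1/2})$. On bounded intervals, $\sqrt n$ times the Nelson–Aalen error equals $n^{-1/2}\sum_i\int_0^vdM_i/q+o_p(1)$ uniformly, and this process is asymptotically equicontinuous (Andersen et al., 1993, Section IV.1). By the martingale bound, the range $v>N$ contributes at most a multiple of $\int_N^\infty(1+v^2)e^{-(1-\theta)v/2}dv$ in mean. Letting $N\to\infty$ and applying Fubini's theorem yields the second part of $\Xi_i(f)$.

*Fourth term.* Its weighted sum is $O(h^2)$, because $c_k$ is the midpoint of $I_k$ and $b''$ is bounded. This proves (D.8).

**Step 5: Conclusion.** By (D.6) and (D.8), $\hat\beta$ has influence function

$$\phi_i=J^{-1}\big[\Xi_i(W)-\{(Z_i-\mu)(Z_i-\mu)^T-\Sigma\}\beta_0\big].$$

Put $\hat v=-\log\hat S(t)$. By (C.4) and the Cauchy–Schwarz inequality,

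$$\int_{v^*}^{\hat v}(e^{\hat a}-e^{a_0})\,dv=O_p(n^{-1/4}\eta)=o_p(n^{-1/2}).$$

Together with (D.5), this shows that $\hat\Lambda_0(t)$ has influence function

$$-\langle w^*,b^T\rangle\phi_i-\Xi_i(w^*\beta_0^T)+A_0'(v^*)\int_0^{v^*}\frac{dM_i}{q}.$$

The central limit theorem completes the proof. ∎

## Appendix E: Proof of Theorem 4

For any model, $B(v)-B(v')$ is the integral of $Z$ over an event of probability $|e^{-v}-e^{-v'}|$. So $d_\tau(P_1,P_2)\le\eta$ implies, for $v\le-\log S_1(\tau)$, that $|B_1(v)-B_2(v)|\le C\eta$ in case (a) and $|B_1(v)-B_2(v)|\le C\eta^{1/2}$ in case (b).

**Proof of (a).** It suffices to bound the error by $O(d_n)$ along an arbitrary sequence $P_n$ with $d_n=d_\tau(P,P_n)\to0$. The coefficients and cell probabilities lie in a compact set. By Appendix B, every limit point has the same $\beta_0$, $A_0$ and $B$ as $P$, and hence the same $L$ and $\Phi$. Thus $\beta_n\to\beta_0$, and $\Delta_n=(L_n-L,\Phi_n-\Phi)$ tends to zero with all its derivatives.

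Each coordinate of $\Delta_n$ solves a constant-coefficient linear differential equation of order $2|\mathcal Z|$. Its characteristic roots are $-e^{\beta_n^Tz}$ and $-e^{\beta_0^Tz}$ for $z\in\mathcal Z$. Put

$$\sigma_n=\max_{j<2|\mathcal Z|}|\Delta_n^{(j)}(0)|,\qquad r=\min_{z\in\mathcal Z}e^{\beta_0^Tz}.$$

The roots are bounded and are eventually at most $-7r/8$. Hence $|\Delta_n(u)|+|\Delta_n'(u)|\le C\sigma_ne^{-3ru/4}$.

Every cell has positive probability under $P$, so $L(u)\asymp|L'(u)|\asymp e^{-ru}$. The derivative of $-\log L_n$ lies in $[c,C]$, and $\Phi_n'/L_n'$ is bounded with bounded derivative. It follows that $|A_n(v)-A_0(v)|\le C\sigma_ne^{v/4}$ whenever $\sigma_ne^{v/4}$ is small, and that

$$|b_n(v)-b(v)|\le C\sigma_ne^{v/4}\quad\text{for all }v.\tag{E.1}$$

When $\sigma_ne^{v/4}$ is not small, (E.1) holds because $Z$ is bounded.

We claim that $\sigma_n=O(d_n)$. Suppose instead that $d_n/\sigma_n\to0$ along a subsequence. By continuity of solutions of the differential equation, we may assume that $\Delta_n/\sigma_n$ converges locally uniformly, with derivatives, to a nonzero entire function $(\dot L,\dot\Phi)$. Then

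$$\frac{A_n-A_0}{\sigma_n}\to\dot A=-\frac{\dot L(A_0)}{L'(A_0)},\qquad\frac{B_n-B}{\sigma_n}\to\dot\Phi(A_0)+\Phi'(A_0)\dot A,$$

locally uniformly with first derivatives.

The second limit is real analytic. It vanishes on $[0,-\log S(\tau)]$, and hence everywhere. By (E.1) and dominated convergence, $\|b_n-b\|=o(\sigma_n)$. Inequality (B.2) gives $\|H_n-H_0\|=o(\sigma_n)$, so $\dot A=0$. This forces $\dot L=0$ and $\dot\Phi=0$, a contradiction.

Thus $\sigma_n=O(d_n)$. Now (E.1) and (B.2) give $|\beta_n-\beta_0|=O(d_n)$. The bound on $A_n-A_0$, together with $\sup_{t\le\tau}|S_n-S|\le d_n$, gives the assertion for $\Lambda_0$. ∎

**Proof of the lower bound in (b).** Let $\Theta$ be uniform on $(0,\pi)$, and put $R=2+2\cos\Theta$ and $X=\sqrt2\cos(k\Theta)$. The Fourier series

$$\log R=2\sum_{j\ge1}\frac{(-1)^{j+1}\cos(j\Theta)}{j}$$

gives $\mathrm{var}(\log R)=\pi^2/3$ and $\xi=\mathrm{cov}(\log R,X)=(-1)^{k+1}\sqrt2/k$. Consider the two models

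$$Z_\pm=(\log R-\xi X,\ \pm X)^T,\qquad\beta_\pm=(1,\pm\xi)^T,\qquad\Lambda_0(t)=t/\tau.$$

If $p>2$, append independent bounded covariates with zero coefficients.

Both models have risk score $\log R$ and covariance matrix $\mathrm{diag}(\pi^2/3-\xi^2,1)$. Both lie in $\mathcal P$ for large $C_0$, uniformly in $k$. Their summaries differ only in the second coordinate of $Sm$, which is $\pm\mathrm E(Xe^{-tR/\tau})$.

The variable $X$ is orthogonal to all polynomials in $R$ of degree less than $k$. Taylor's theorem therefore gives $d_\tau(P_+,P_-)\le2\sqrt2\cdot4^k/k!$, whereas $|\beta_+-\beta_-|=2\sqrt2/k$. Taking $k=\lceil\log(1/\eta)\rceil$ proves the bound.

**Proof of the upper bound in (b).** All constants are uniform over $\mathcal P$. First, $1-\rho\ge c$. Indeed, if $f_\epsilon$ is the density of $\epsilon$, then

$$x^T(\Sigma-\Gamma)x\ge\int_0^1\inf_{z\in\mathbb R}\mathrm E\{(x^TZ-z)^2f_\epsilon(y+\beta^TZ)\}dy.$$

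Restrict the expectation to $|Z|\le N$ for a large fixed $N$. There $f_\epsilon(y+\beta^TZ)$ is bounded below, and the moment bound keeps the truncated variance at least $|x|^2/(2C_0)$.

Next we bound the region of analyticity of $\Phi\circ L^{-1}$, which is $B$ as a function of $s=e^{-v}$. Let $r(s)$ be the supremum of the radii of discs centered at $s$ to which it extends analytically with norm at most $\mathrm E|Z|$. The function $r$ is 1-Lipschitz. With $s_0=1-1/(2C_0)$, we claim that for small $\varsigma$,

$$\int_\varsigma^{s_0}\frac{ds}{r(s)}\le C\log(1/\varsigma).\tag{E.2}$$

The function $\varphi(u)=\log u-\log|L'(u)|$ is concave and increases from $-\infty$ to $\infty$. Define $u_0=L^{-1}(s_0)$ and $\varphi(u_j)=\varphi(u_0)+j/2$ for $j\ge-1$. By concavity, the gaps $e_j=u_j-u_{j-1}$ are nondecreasing. Tightness of $\log R$ over $\mathcal P$ gives $u_0\in[c,C]$ and $e_0\ge c$.

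For $u\in[u_j,u_{j+1}]$, put $\varrho=u-u_{j-1}$. Then $L'(u-\varrho)/L'(u)\le e$. For complex $|z|\le\varrho/4$, convexity of the exponential gives

$$\left|\frac{L'(u+z)}{L'(u)}-1\right|\le\frac{|z|}{\varrho}\Big\{\frac{L'(u-\varrho)}{L'(u)}-1\Big\}<\frac12.$$

So $L$ is one-to-one on this disc, which lies in the right half-plane. Its image covers the disc of radius $|L'(u)|\varrho/8$ about $L(u)$. Hence $r\{L(u)\}\ge|L'(u)|\varrho/8$.

Let $j^*$ be the first index with $u_{j^*}\ge u_\varsigma=L^{-1}(\varsigma)$. The integral in (E.2) is at most

$$8\sum_{j=0}^{j^*-1}\log(1+e_{j+1}/e_j)\le8\{j^*\log2+\log(e_{j^*}/e_0)\}.$$

The exponential moment bound gives $u_\varsigma\le\varsigma^{-C}$ and $\Pr(R<\varsigma^C)\le\varsigma/2$. The latter implies $|L'(u_\varsigma)|\ge\varsigma^{C+1}/2$. Thus $j^*$ and $\log e_{j^*}$ are both at most $C\log(1/\varsigma)$, which proves (E.2).

Now take two models with $d_\tau\le\eta$, and put $\bar r(s)=\min\{r_1(s),r_2(s),s,1/(2C_0)\}$. This function is 1-Lipschitz and satisfies (E.2). Starting from $s_0$, define $s_{i+1}=s_i-\bar r(s_i)/4$. Each step contributes at least $1/5$ to $\int ds/\bar r$, so the sequence passes $\varsigma$ within $C\log(1/\varsigma)$ steps.

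We use the two-constants theorem in the following form. There is a universal $\vartheta\in(0,1)$ such that an analytic function bounded by $1$ on the unit disc, and by $\zeta\le1$ on an interval of length $1/5$ in $[-1/2,1/2]$, is bounded by $\zeta^\vartheta$ on $|z|\le1/2$.

We know that $|B_1-B_2|\le C\eta^{1/2}$ for $s\ge1-1/C_0$. Applying the theorem coordinatewise on the successive discs gives

$$|B_1-B_2|\le C\eta^{c\varsigma^C}\quad\text{for }s\ge\varsigma.$$

For $s<\varsigma$, the Cauchy–Schwarz inequality gives $|B_1-B_2|\le C\varsigma^{1/2}$. Taking $\varsigma$ to be a small negative power of $\log(1/\eta)$ yields

$$\sup_v|B_1(v)-B_2(v)|\le\zeta=C\{\log(1/\eta)\}^{-c}.$$

Finally, truncate the increasing function $H_j$ at $\pm N$. Integration by parts bounds the covariance of $\Delta b$ with the truncated function by $CN\zeta$. The remainder is at most $C/N$, because $\mathrm EH_j^4\le C$. With $N=\zeta^{-1/2}$, we get $|\mathrm{cov}(\Delta b,H_j)|\le C\zeta^{1/2}$ for $j=1,2$. Inequality (B.1) then gives $|\beta_1-\beta_2|^2\le C(\zeta^{1/2}+\eta)$. ∎
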